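\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pr}{\mathbb P}
\newcommand{\mean}{\mathbb E}

\title{A short proof that uniform attachment graphs have\\ perfect matchings and Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the uniform attachment graph $G_{n,k}$, every vertex after the first is joined to $k$ earlier vertices, sampled uniformly with replacement. Acan (2019) proved that, with probability tending to 1, this graph has a matching missing boundedly many vertices if $k=4$, a perfect matching if $k\ge5$, and a Hamilton cycle if $k\ge13$. We give a short, self-contained proof of all three statements, which also lowers $13$ to $9$. The main observation is that a new vertex can be attached to both ends of a longest path. As a result, paths with $k=8$ obey the same drift inequality as matchings with $k=4$. The expansion that we need comes from a short induction on the number of vertices.
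\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{uniform attachment graph} grows from a single vertex. At each step a new vertex samples $k$ of the existing ones, uniformly and with replacement, and becomes adjacent to them. We ask how large the constant $k$ must be for the resulting simple graph to be likely to contain a perfect matching or a Hamilton cycle.

The model appears in the work of Bollob\'as, Riordan, Spencer and Tusn\'ady~\cite{BRST} as a companion to preferential attachment. Its connectivity and expansion were studied by Acan and Pittel~\cite{AP}, and its greedy matchings by Acan, Frieze and Pittel~\cite{AFP}.

For sparse models in which all vertices play the same role, our question has sharp answers. Random $d$-regular graphs are likely to be Hamiltonian for every $d\ge3$~\cite{RW}. In the $k$-out graph, two choices per vertex suffice for a perfect matching~\cite{Frieze86} and three for a Hamilton cycle~\cite{BF}. For uniform attachment, Frieze, P\'erez-Gim\'enez, Pra\l{}at and Reiniger~\cite{FGPR} obtained a perfect matching for $k\ge159$ and a Hamilton cycle for $k\ge3214$. Acan~\cite{Acan} reduced these numbers to $5$ and $13$, and we know of no later improvement or simplification.

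We keep the outline of~\cite{Acan}, which builds on~\cite{FGPR}: prove expansion, grow a large matching or a long path as the vertices arrive, and finish with choices held in reserve. In particular, treating the number of unmatched vertices as a random walk with negative drift is Acan's idea. Two new steps remove most of the work.

The first concerns expansion. In~\cite{Acan}, a bijection on sequences of choices shows that the youngest vertices form the set least likely to expand, and the expansion constants are roots of entropy equations, found by computer. We do not compare sets. An induction of a few lines bounds the probability that any two given sets have no edge between them, and the constants that follow can be checked by hand.

The second concerns paths. In~\cite{Acan}, each new vertex is used to lengthen the path by at most one, so a failure is never made up. With $k=10$ this gives a path through about $92\%$ of the vertices. Three further rounds collect the rest, each with its own expansion constant and a precise count of its gain. We aim half of the choices of the new vertex at each end of the path. If both halves succeed, they close a cycle, which opens into a path with \emph{two} more vertices. The path can therefore catch up, and for $k=8$ it misses only boundedly many vertices. One round with a crude count then finishes the proof. The same two probabilistic lemmas serve for matchings and for cycles.

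The results are stated in Section~\ref{sec:results}. Section~\ref{sec:expansion} proves expansion, Section~\ref{sec:matchings} treats matchings, and Section~\ref{sec:cycles} treats Hamilton cycles.

\section{Main results}\label{sec:results}

\textbf{Notation and terminology.} Let $[n]=\{1,\dots,n\}$. In the graph $G_{n,k}$ on $[n]$, each vertex $t\ge2$ is joined to its $k$ \emph{choices}, which are uniform on $[t-1]$. All choices are independent, and repeated edges are merged. We regard $G_{t,k}$ as the subgraph of $G_{n,k}$ induced by $[t]$. These graphs are connected, since every vertex other than $1$ has a smaller neighbor.

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. A matching or a path \emph{misses} the vertices that it does not contain. As in~\cite{Acan,FGPR}, a matching is \emph{perfect} if it misses at most one vertex. We write \emph{whp} for ``with probability tending to $1$ as $n\to\infty$''.

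\begin{theorem}\label{thm:4}
The number of vertices missed by a maximum matching of $G_{n,4}$ is bounded in probability. That is, for every $\omega=\omega(n)\to\infty$, it is whp smaller than $\omega$.
\end{theorem}

\begin{theorem}\label{thm:5}
The graph $G_{n,5}$ contains a perfect matching whp.
\end{theorem}

\begin{theorem}\label{thm:9}
The graph $G_{n,9}$ contains a Hamilton cycle whp.
\end{theorem}

\begin{remark}
Adding an independent copy of $G_{n,1}$ to $G_{n,k}$ produces $G_{n,k+1}$, so the conclusions persist for larger $k$. Theorems~\ref{thm:4} and~\ref{thm:5} are the two matching results proved in~\cite{Acan}, and Theorem~\ref{thm:9} implies the third result of that paper, the Hamiltonicity of $G_{n,13}$.
\end{remark}

\section{Expansion of $G_{n,k}$}\label{sec:expansion}

We need expansion by a factor of $1$ for matchings and by a factor of $2$ for cycles, over the same range of set sizes.

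\begin{definition}
A graph on $n$ vertices is a \emph{$\beta$-expander} if $|N(X)|\ge\beta|X|$ for all vertex sets $X$ with $|X|\le n/6$.
\end{definition}

The next lemma replaces the stochastic comparison in~\cite{Acan}, where a bound of this form is computed for the set $X$ of youngest vertices. An estimate for arbitrary partitions appears in~\cite[Section~4]{AP}, but it is larger by a factor of roughly $\binom ny^k$.

\begin{lemma}\label{lem:cut}
Let $X,Y,Z$ be a partition of $[n]$ into sets of sizes $x,y,z\ge0$. The probability that $G_{n,k}$ has no edge between $X$ and $Z$ is at most $\varphi(x,y,z)^k$, where
\[
\varphi(x,y,z):=\frac{(x+y)!\,(y+z)!}{y!\,(x+y+z)!}=\binom{x+y}{x}\Big/\binom nx .
\]
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$ we have $\varphi=1$. For $n\ge2$, the choices of vertex $n$ are independent of $G_{n-1,k}$. If $n\in X$, then each of them must avoid $Z$, and does so with probability
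\[
\frac{x+y-1}{n-1}\le\frac{x+y}{n}=\frac{\varphi(x,y,z)}{\varphi(x-1,y,z)} .
\]
The case $n\in Z$ is symmetric. If $n\in Y$, then its choices are unrestricted, and
\[
1\le 1+\frac{xz}{yn}=\frac{(x+y)(y+z)}{yn}=\frac{\varphi(x,y,z)}{\varphi(x,y-1,z)} .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:expansion}
For $\beta\in\{1,2\}$, the graph $G_{n,4\beta}$ is a $\beta$-expander with probability $1-O(n^{-3/2})$.
\end{lemma}

\begin{proof}
If a set $X$ of size $m\le n/6$ has $|N(X)|<\beta m$, then $N(X)$ lies in a set $Y$ of size $\beta m$ disjoint from $X$. By Lemma~\ref{lem:cut}, the probability that such a pair $X,Y$ exists is at most
\[
q_m(n):=\frac{n!}{m!\,(\beta m)!\,(n-(\beta+1)m)!}\left[\binom{(\beta+1)m}{m}\Big/\binom nm\right]^{4\beta}.
\]
We first reduce to the case $n=6m$. For $0\le s\le1/6$ we have
\[
(1-s)^{4\beta-3/2}\le1-(\beta+1)s .
\]
Indeed, the left side is convex, the two sides agree at $s=0$, and at $s=1/6$ the inequality holds because $(5/6)^{5/2}<2/3$ and $(5/6)^{13/2}<1/2$. For $n>6m$, taking $s=m/n$ gives
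\[
\frac{q_m(n)}{q_m(n-1)}=\frac{(1-s)^{4\beta}}{1-(\beta+1)s}\le(1-s)^{3/2}\le\Big(\frac{n-1}{n}\Big)^{3/2}.
\]
Multiplying these ratios and summing over $m$, we get
\[
\sum_{1\le m\le n/6}q_m(n)\le n^{-3/2}\sum_{m\ge1}(6m)^{3/2}q_m(6m).
\]
The last series converges by the root test, since by Stirling's formula $q_m(6m)^{1/m}$ tends to
\begin{align*}
\frac{6^6}{4^4}\Big(4\cdot\frac{5^5}{6^6}\Big)^4&<183\cdot(0.27)^4<1 &&\text{if }\beta=1,\\
\frac{6^6}{2^2\,3^3}\Big(\frac{27}{4}\cdot\frac{5^5}{6^6}\Big)^8&<432\cdot(0.46)^8<1 &&\text{if }\beta=2.\qedhere
\end{align*}
\end{proof}

\section{Perfect matchings}\label{sec:matchings}

In an expander, a vertex missed by a maximum matching can be traded for many others. The argument is standard; compare~\cite[Lemma~6.3]{FK}.

\begin{lemma}\label{lem:trade}
Let $M$ be a maximum matching in a $1$-expander on $n$ vertices, let $U$ be the set of vertices that it misses, and let $v\in U$. There are more than $n/6$ vertices $w$ such that some maximum matching misses exactly $(U\setminus\{v\})\cup\{w\}$.
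\end{lemma}

\begin{proof}
Let $R$ be the set of last vertices of the $M$-alternating paths of even length that start at $v$, including $v$ itself. Switching $M$ along these paths shows that each $w\in R$ has the required property. By expansion, it suffices to prove that $|N(R)|<|R|$.

Let $u\in N(R)$ be adjacent to the last vertex of such a path $Q$. If $u$ lies on $Q$, then its distance from $v$ along $Q$ is odd, so its partner in $M$ is the next vertex of $Q$ and belongs to $R$. If $u$ is not on $Q$, then $u$ has a partner $u'$ in $M$, since otherwise $Qu$ would augment $M$. The path $Quu'$ shows that $u'\in R$. Thus $M$ matches $N(R)$ into $R\setminus\{v\}$.
\end{proof}

We state the next two lemmas so that they apply to paths as well. Four independent uniform choices from $[t]$ hit a given set of at least $t/6$ vertices with probability at least
\[
p:=1-\Big(\frac56\Big)^4=\frac{671}{1296}>\frac12 .
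\]
This is the reason for the fraction $1/6$. The first lemma is the usual exponential moment bound for a process with negative drift (compare~\cite{Hajek}).

\begin{lemma}\label{lem:drift}
Let $\beta\in\{1,2\}$ and $G_t=G_{t,4\beta}$. Let $d_t\in\{0,\dots,t\}$ be determined by $G_t$ and satisfy $d_{t+1}\le d_t+1$. Suppose that, whenever $G_t$ is a $\beta$-expander and $d_t>0$, there is a random variable $g\in\{0,1,2\}$ with
\begin{equation}\label{eq:gain}
d_{t+1}\le d_t+1-g\qquad\text{and}\qquad \mean[g\mid G_t]\ge2p .
\end{equation}
Then, for every $\omega\to\infty$, whp $d_n<\omega$.
\end{lemma}

\begin{proof}
Put $\lambda=\sqrt{p/(1-p)}>1$ and $\rho=(1-p)\lambda+p/\lambda=2\sqrt{p(1-p)}<1$. By convexity, $\lambda^{1-g}\le(1-g/2)\lambda+(g/2)\lambda^{-1}$, so \eqref{eq:gain} gives $\mean[\lambda^{1-g}\mid G_t]\le\rho$. Hence, whenever $G_t$ is a $\beta$-expander,
\[
\mean[\lambda^{d_{t+1}}\mid G_t]\le\rho\lambda^{d_t}+\lambda ,
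\]
where the last term covers the case $d_t=0$.

Let $T=\lceil\sqrt n\,\rceil$. For $t\ge T$, let $I_t$ be the indicator that $G_s$ is a $\beta$-expander for all $T\le s<t$, and let $a_t=\mean[I_t\lambda^{d_t}]$. Since $I_{t+1}$ is determined by $G_t$ and is at most $I_t$, we have $a_{t+1}\le\rho a_t+\lambda$. Therefore
\[
a_n\le\rho^{n-T}\lambda^T+\frac{\lambda}{1-\rho}=O(1).
\]
Markov's inequality and Lemma~\ref{lem:expansion} now give
\[
\pr(d_n\ge\omega)\le\lambda^{-\omega}a_n+\pr(I_n=0)\le O(\lambda^{-\omega})+\sum_{t\ge T}O(t^{-3/2})\to0 .\qedhere
\]
\end{proof}

The second lemma removes a small defect using one more choice per vertex. It is a crude form of the second exposure round in~\cite{FGPR,Acan}.

\begin{lemma}\label{lem:finish}
Let $f$ be a function from graphs on $[n]$ to nonnegative integers that never increases when an edge is added. Call a pair of vertices $e$ a \emph{booster} of $H$ if $f(H+e)<f(H)$. Let $G$ be a fixed graph with $f(G)\le\sqrt n$, and suppose that every $H\supseteq G$ with $f(H)>0$ has at least $n^2/72$ boosters. Then whp $f(G\cup G_{n,1})=0$, uniformly in $f$ and $G$.
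\end{lemma}

\begin{proof}
Start with $H=G$ and perform $r=\lfloor n/144\rfloor$ steps. While $f(H)>0$, a step exposes the choice of one vertex of $G_{n,1}$, selected as follows, and adds the resulting edge to $H$. The vertices already exposed belong to at most $rn\le n^2/144$ pairs, so at least $n^2/144$ boosters avoid them. Hence some unexposed vertex $v$ is the larger member of at least $n/144$ boosters. We expose $v$. Given the past, its choice is uniform on $[v-1]$, so it adds a booster with probability at least $1/144$.

Call a step successful if it adds a booster or if $f(H)$ is already $0$. The number of successful steps stochastically dominates a binomial variable with parameters $r$ and $1/144$. So whp it exceeds $\sqrt n$, and then $f(H)=0$ at the end.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:4}]
Let $d_t$ be the number of vertices missed by a maximum matching of $G_{t,4}$; clearly $d_{t+1}\le d_t+1$. Suppose that $G_{t,4}$ is a $1$-expander and $d_t>0$. By Lemma~\ref{lem:trade}, more than $t/6$ vertices are each missed by some maximum matching. If $t+1$ chooses one of them, then that matching gains an edge, and we put $g=2$. Otherwise we put $g=0$. Then \eqref{eq:gain} holds, and Lemma~\ref{lem:drift} applies with $\beta=1$.
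\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:5}]
Let $f(H)$ be $\lfloor n/2\rfloor$ minus the number of edges in a maximum matching of $H$. By Lemma~\ref{lem:expansion} and Theorem~\ref{thm:4}, whp $G=G_{n,4}$ is a $1$-expander with $f(G)\le\sqrt n$. Fix such a $G$.

Every $H\supseteq G$ is also a $1$-expander. If $f(H)>0$, then a maximum matching of $H$ misses two distinct vertices. Trading first one and then the other by Lemma~\ref{lem:trade}, we obtain more than $(n/6)^2$ ordered pairs of distinct vertices that are missed by a common maximum matching. So $H$ has at least $n^2/72$ boosters. By Lemma~\ref{lem:finish}, adding an independent $G_{n,1}$ to $G$ creates a perfect matching whp.
\end{proof}

\section{Hamilton cycles}\label{sec:cycles}

For an end $a$ of a longest path in a graph, let $B(a)$ be the set of vertices $w$ such that some longest path has ends $a$ and $w$. The role of Lemma~\ref{lem:trade} is now played by P\'osa's lemma~\cite{Posa}, whose proof we recall.

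\begin{lemma}\label{lem:posa}
In a connected $2$-expander on $n\ge2$ vertices, $|B(a)|>n/6$ for every end $a$ of a longest path.
\end{lemma}

\begin{proof}
If $a\dots uu'\dots w$ is a longest path and $uw$ is an edge, then replacing $uu'$ by $uw$ gives a longest path from $a$ to $u'$. (When $u'=w$, nothing changes.) This operation is a \emph{rotation}. Fix a longest path $P$ starting at $a$, and let $R\subseteq B(a)$ be the set of last vertices of the paths obtained from $P$ by zero or more rotations. By expansion, it suffices to prove that $|N(R)|<2|R|$. The last vertex of $P$ lies in $R$ and has only one neighbor along $P$. So it is enough to show that every $u\in N(R)$ is joined to $R$ by an edge of $P$.

Let $u\in N(R)$ be adjacent to the last vertex of one of these paths $Q$. As $Q$ is longest, $u$ lies on $Q$, and a rotation shows that its successor $u'$ on $Q$ belongs to $R$. If $uu'$ is an edge of $P$, we are done. Otherwise, since $u$ has the same degree in $P$ and in $Q$, some edge of $P$ at $u$ was deleted on the way from $P$ to $Q$. Every edge deleted by a rotation has an end in $R$, and this end is not $u$.
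\end{proof}

We also use the following familiar fact. To see it, take an edge leaving the cycle and delete a cycle edge next to it.
\begin{equation}\label{eq:open}
\begin{gathered}
\text{If a connected graph has a cycle on $\ell$ vertices that is not a Hamilton cycle,}\\
\text{then it has a path on $\ell+1$ vertices.}
\end{gathered}
\end{equation}

For matchings, one group of four choices gained two vertices with probability at least $p$. For paths, each of two groups of four choices will gain one vertex with probability at least $p$.

\begin{lemma}\label{lem:path}
For every $\omega\to\infty$, whp $G_{n,8}$ has a path that misses fewer than $\omega$ vertices.
\end{lemma}

\begin{proof}
Let $d_t$ be the number of vertices missed by a longest path of $G_t=G_{t,8}$; clearly $d_{t+1}\le d_t+1$. Condition on $G_t$, and suppose that it is a $2$-expander with $d_t>0$. Let $a$ and $b$ be the ends of a longest path. We expose the choices of $t+1$ in two groups, with the sets $B(\cdot)$ always taken in $G_t$.
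\begin{enumerate}
\item If one of the first four choices lies in $B(a)$, call the group successful and let $b'$ be the first such choice. Otherwise let $b'=b$. In either case a longest path of $G_t$ has ends $a$ and $b'$.
\item If one of the last four choices lies in $B(b')$, call the group successful and let $a'$ be the first such choice. Otherwise let $a'=a$. In either case a longest path $P$ of $G_t$ has ends $a'$ and $b'$.
\end{enumerate}
Let $g$ be the number of successful groups. Each target set is determined before its group is exposed, and has more than $t/6$ elements by Lemma~\ref{lem:posa}. Hence $\mean[g\mid G_t]\ge2p$.

If $g=1$, then $t+1$ extends $P$ by one vertex. If $g=2$, then $t+1$ closes $P$ into a cycle. This cycle misses $d_t>0$ vertices of the connected graph $G_{t+1}$, so by \eqref{eq:open} there is a path with two more vertices than $P$. In all cases $d_{t+1}\le d_t+1-g$. Thus \eqref{eq:gain} holds, and Lemma~\ref{lem:drift} applies with $\beta=2$.
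\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:9}]
Let $f(H)=0$ if $H$ is Hamiltonian, and otherwise let $f(H)$ be one more than the number of vertices missed by a longest path of $H$. By Lemmas~\ref{lem:expansion} and~\ref{lem:path}, whp $G=G_{n,8}$ is a $2$-expander with $f(G)\le\sqrt n$. Fix such a $G$.

Let $H\supseteq G$ have $f(H)>0$. Then $H$ is a connected $2$-expander. The two ends of any longest path of $H$ form a booster, because joining them gives either a Hamilton cycle or, by \eqref{eq:open}, a longer path. By Lemma~\ref{lem:posa}, more than $n/6$ vertices $a$ are ends of longest paths, and each of them has $|B(a)|>n/6$. So $H$ has at least $n^2/72$ boosters. By Lemma~\ref{lem:finish}, adding an independent $G_{n,1}$ to $G$ creates a Hamilton cycle whp.
\end{proof}

\end{document}
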